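\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}

\title[A short proof of the $C^1$ Whitney theorem in $\Hn$]{A short proof of the Whitney extension theorem for $C^1$ horizontal curves in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg group, Whitney extension theorem, horizontal curve}
\subjclass[2020]{53C17}

\begin{document}

\begin{abstract}
Zimmerman characterized the first order data on a compact subset of $\R$ that extend to a $C^1$ horizontal curve in the Heisenberg group $\Hn$. We give a short proof of his theorem which uses only calculus and has no division into cases. In each gap of the compact set, a Euclidean extension is corrected by a multiple of one loop. The correct multiple is a root of a quadratic polynomial whose values at $1$ and $-1$ are opposite.
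\end{abstract}

\maketitle

\section{Introduction}

Whitney's theorem of 1934 \cite{Whi} describes when values and derivatives prescribed on a closed set come from a smooth function. This paper gives a new proof of its analogue for $C^1$ horizontal curves in the Heisenberg group $\Hn$, which is due to Zimmerman \cite{Zim}. The facts we need about $\Hn$ are collected in Section~\ref{sec_heis}.

Throughout, $K\subset\R$ is nonempty and compact. A continuous map $F:K\to\R^N$ is of \emph{Whitney class} $\mathfrak{C}^1(K,\R^N)$, with \emph{Whitney derivative} $F'$, if $F':K\to\R^N$ is continuous and
\begin{equation}
\label{whitney}
\lim_{\substack{|b-a|\to0\\ a,b\in K}}\frac{|F(b)-F(a)-(b-a)F'(a)|}{|b-a|}=0.
\end{equation}
We use only the most elementary case of Whitney's theorem. A proof is included in the appendix.

\begin{theorem}[Whitney]
\label{classical}
If $F\in\mathfrak{C}^1(K,\R^N)$ has Whitney derivative $F'$, then there is $G\in C^1(\R,\R^N)$ with $G|_K=F$ and $G'|_K=F'$.
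\end{theorem}

For vectors $u=(x_1,y_1,\dots,x_n,y_n)$ and $v=(\xi_1,\eta_1,\dots,\xi_n,\eta_n)$ in $\R^{2n}$, put
$$
\omega(u,v)=\sum_{j=1}^n(x_j\eta_j-y_j\xi_j).
$$
A $C^1$ curve $\Gamma=(\gamma,h)$ in $\Hn=\R^{2n}\times\R$ is horizontal when $h'=2\omega(\gamma',\gamma)$. Haj\l{}asz asked which maps defined on $K$ extend to such a curve. Imposing \eqref{whitney} and the equation $h'=2\omega(\gamma',\gamma)$ on $K$ is not enough \cite[Proposition~1.3]{Zim}. The further obstruction comes from the following expansion, which is a form of \cite[Proposition~1.4]{Zim} and is reproved below.

\begin{proposition}
\label{expansion}
Let $\gamma\in C^1(\R,\R^{2n})$ and let $I$ be a compact interval. Then
$$
2\int_a^b\omega(\gamma',\gamma)=2\omega(\gamma(b),\gamma(a))+o\big((b-a)^2\big)
$$
uniformly as $b-a\to0$ with $a<b$ in $I$.
\end{proposition}

There are no other obstructions. This is \cite[Theorem~1.5]{Zim}, written here in terms of $\omega$.

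\begin{theorem}[Zimmerman]
\label{main}
Let $\Gamma=(\gamma,h):K\to\Hn$ be of Whitney class $\mathfrak{C}^1(K,\R^{2n+1})$ with Whitney derivative $\Gamma'=(\gamma',h')$. A $C^1$ horizontal curve $\tilde\Gamma:\R\to\Hn$ with $\tilde\Gamma|_K=\Gamma$ and $\tilde\Gamma'|_K=\Gamma'$ exists if and only if
\begin{equation}
\label{area}
\lim_{\substack{|b-a|\to0\\ a,b\in K}}\frac{|h(b)-h(a)-2\omega(\gamma(b),\gamma(a))|}{|b-a|^2}=0
\end{equation}
and
\begin{equation}
\label{horiz}
h'(s)=2\omega(\gamma'(s),\gamma(s))\quad\text{for all } s\in K.
\end{equation}
\end{theorem}

Several proofs are known. The one in \cite{Zim} fills each gap of $K$ either with a polynomial curve or with a circle joined to two cubic arcs, depending on the size of the data. It then checks the regularity of the resulting curve directly. Speight \cite{Spe} independently constructed interpolating curves in order to prove the $C^1$ Luzin property, which also follows from Theorem~\ref{main}. Juillet and Sigalotti \cite{JS} showed that the extension property in a Carnot group is equivalent to a condition they call pliability, and they verified this condition in step $2$ using results from geometric control theory. See \cite{SS} for sub-Riemannian manifolds, and \cite{Zim2,DIZ} for the problem in which derivatives are not prescribed.

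The closest earlier argument is the case $m=1$ of the $C^m$ theorem of Pinamonti, Speight, and Zimmerman \cite{PSZ}, refined in \cite{SZ}. We follow their plan: extend $\gamma$ by Theorem~\ref{classical}, perturb it in each gap to correct the area, and lift. The idea of rescaling a pair of bump functions until the area is right also comes from that work. The effect of a perturbation on the area consists of a linear term and a quadratic term. In \cite{PSZ,SZ} the construction splits into cases according to the sizes of the components of $\gamma'$. When a component is large, the linear term is bounded from below. When all are small, the quadratic term is used. Each case has its own perturbation and its own estimates.

Our contribution is the observation that, for $C^1$ curves, the linear term need not be estimated or even computed. To add an area $D$ to $\gamma$, take a loop $\sigma$ whose own area is exactly $D$. The error left by $\gamma+r\sigma$ has the form
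$$
Lr+D(r^2-1),
$$
and this vanishes for some $r\in[-1,1]$ whatever $L$ may be. Thus one construction, in one coordinate plane, works for all velocities and all $n$. The gluing is short as well. The loops are summed as a series converging in $C^1$, and the heights are matched on $K$ by a single integration. The argument is specific to Theorem~\ref{main}; we do not claim the more general results of \cite{JS,PSZ}.

Section~\ref{sec_heis} fixes notation. Proposition~\ref{expansion} is proved in Section~\ref{sec_exp}, Theorem~\ref{main} in Section~\ref{sec_proof}, and Theorem~\ref{classical} in the appendix. No result from the papers above is used in the proofs.

\section{The Heisenberg group $\Hn$}
\label{sec_heis}

The form $\omega$ is bilinear and satisfies $\omega(u,u)=0$ and $|\omega(u,v)|\le|u||v|$. The group $\Hn$ is $\R^{2n}\times\R$ with the product
$$
(u,t)*(v,s)=\big(u+v,\ t+s+2\omega(v,u)\big).
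$$
Its horizontal distribution is spanned by the left invariant fields
$$
X_j=\partial_{x_j}+2y_j\partial_t,\qquad Y_j=\partial_{y_j}-2x_j\partial_t,\qquad j=1,\dots,n.
$$
A $C^1$ curve $(\gamma,h)$ is \emph{horizontal} if it is tangent to this distribution, that is, if $h'=2\omega(\gamma',\gamma)$. For $\gamma\in C^1(\R,\R^{2n})$ we write
$$
A_a^b(\gamma)=2\int_a^b\omega(\gamma'(s),\gamma(s))\,ds
$$
and, ignoring a constant factor, call this the \emph{area} of $\gamma$ over $[a,b]$. It is a quadratic form in $\gamma$. A horizontal curve satisfies $h(b)-h(a)=A_a^b(\gamma)$. Conversely, for any $\gamma\in C^1(\R,\R^{2n})$ and $t_0,c\in\R$, the \emph{lift} $t\mapsto(\gamma(t),\,c+A_{t_0}^t(\gamma))$ is $C^1$ and horizontal.

\section{Proof of Proposition \ref{expansion}}
\label{sec_exp}

\begin{proof}
Since $\omega(u,u)=0$, we have $\omega(\gamma(b),\gamma(a))=\int_a^b\omega(\gamma'(s),\gamma(a))\,ds$, and therefore
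\begin{align*}
A_a^b(\gamma)-2\omega(\gamma(b),\gamma(a))
&=2\int_a^b\omega\big(\gamma'(s),\gamma(s)-\gamma(a)\big)\,ds\\
&=2\int_a^b\!\int_a^s\omega\big(\gamma'(s),\gamma'(t)-\gamma'(s)\big)\,dt\,ds.
\end{align*}
The last integrand tends to $0$ uniformly as $b-a\to0$, because $\gamma'$ is bounded and uniformly continuous on $I$. The domain of integration has area $(b-a)^2/2$.
\end{proof}

\section{Proof of the main result}
\label{sec_proof}

\begin{lemma}
\label{loop}
There is an absolute constant $C$ with the following property. Given $\gamma\in C^1(\R,\R^{2n})$, $a<b$, and $D\in\R$, there is a smooth $\varphi:\R\to\R^{2n}$ with compact support in $(a,b)$ such that
$$
A_a^b(\gamma+\varphi)=A_a^b(\gamma)+D
\qquad\text{and}\qquad
\|\varphi'\|_\infty\le C\,\frac{\sqrt{|D|}}{b-a}.
$$
\end{lemma}

\begin{proof}
Fix a smooth $p:\R\to\R$ with compact support in $(0,1)$ and $4\int_0^1(p')^2=1$. Set $C=\|p'\|_\infty+\|p''\|_\infty$ and
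$$
\sigma(t)=\sqrt{|D|}\,\big(p(\tau),\ \operatorname{sgn}(D)\,p'(\tau),\ 0,\dots,0\big),
\qquad \tau=\frac{t-a}{b-a}.
$$
Then $\|\sigma'\|_\infty\le C\sqrt{|D|}/(b-a)$, and integration by parts gives
$$
A_a^b(\sigma)=2D\int_0^1\big((p')^2-pp''\big)=D.
$$
As $A_a^b$ is a quadratic form, there is a real number $L$ such that
$$
A_a^b(\gamma+r\sigma)-A_a^b(\gamma)-D=Lr+D(r^2-1)\quad\text{for all } r\in\R.
$$
The right side equals $L$ at $r=1$ and $-L$ at $r=-1$, so it vanishes at some $r\in[-1,1]$. Take $\varphi=r\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\tilde\Gamma=(\tilde\gamma,\tilde h)$ exists. Then \eqref{horiz} is its horizontality at the points of $K$. Moreover, $h(b)-h(a)=A_a^b(\tilde\gamma)$ for $a,b\in K$, so Proposition~\ref{expansion} gives \eqref{area}. (The quotient in \eqref{area} is symmetric in $a$ and $b$.)

Now assume \eqref{area} and \eqref{horiz}. By Theorem~\ref{classical}, we may regard $(\gamma,h)$ as a $C^1$ curve on $\R$, not necessarily horizontal, with the prescribed values and derivatives on $K$. Let $t_0=\min K$ and $I=[t_0,\max K]$, and let $(a_i,b_i)$ be the \emph{gaps} of $K$, that is, the components of $I\setminus K$. Their lengths are summable. Here and in the appendix, statements about $i\to\infty$ are void if there are only finitely many gaps.

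The area missing on the $i$th gap is
$$
D_i=h(b_i)-h(a_i)-A_{a_i}^{b_i}(\gamma).
$$
By \eqref{area} and Proposition~\ref{expansion}, $D_i/(b_i-a_i)^2\to0$. Hence Lemma~\ref{loop} provides smooth curves $\varphi_i$, supported in $(a_i,b_i)$, with
\begin{equation}
\label{fixed}
A_{a_i}^{b_i}(\gamma+\varphi_i)=h(b_i)-h(a_i)
\qquad\text{and}\qquad
\|\varphi_i'\|_\infty\to0.
\end{equation}
Since the supports are disjoint, $\sum_i\varphi_i$ converges pointwise and $\sum_i\varphi_i'$ converges uniformly. Thus
$$
\tilde\gamma=\gamma+\sum_i\varphi_i
$$
is $C^1$ on $\R$ and may be differentiated term by term. In particular, $\tilde\gamma=\gamma$ and $\tilde\gamma'=\gamma'$ on $K$.

Let $\tilde h(t)=h(t_0)+A_{t_0}^t(\tilde\gamma)$, so that $\tilde\Gamma=(\tilde\gamma,\tilde h)$ is a $C^1$ horizontal curve on $\R$. The continuous function $\tilde h'-h'$ vanishes on $K$ by \eqref{horiz}, and its integral over each gap is zero by \eqref{fixed}. For $t\in K$, the interval $[t_0,t]$ is the disjoint union of $K\cap[t_0,t]$ and countably many whole gaps. Therefore
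$$
\tilde h(t)-h(t)=\int_{t_0}^t(\tilde h'-h')=0.
$$
We conclude that $\tilde\Gamma|_K=\Gamma$ and $\tilde\Gamma'|_K=\Gamma'$.
\end{proof}

\begin{remark}
Ignoring the linear term costs nothing, in the sense that the bound in Lemma~\ref{loop} is, up to the value of $C$, the best one that is independent of $\gamma$. Indeed, if $\gamma=0$, then any admissible $\varphi$ satisfies $|\varphi(t)|\le\|\varphi'\|_\infty(t-a)$ on $[a,b]$, and so
$$
|D|=|A_a^b(\varphi)|\le\|\varphi'\|_\infty^2(b-a)^2.
$$
\end{remark}

\section{Appendix: Proof of Theorem \ref{classical}}

This case of Whitney's theorem is standard, and we prove it only to keep the paper self-contained.

\begin{proof}
Let $t_0$, $I$, and $(a_i,b_i)$ be as above. Extend $F'$ to a continuous map $v:\R\to\R^N$, and put
$$
m_i=\frac{F(b_i)-F(a_i)}{b_i-a_i}-\frac1{b_i-a_i}\int_{a_i}^{b_i}v.
$$
Both terms equal $F'(a_i)+o(1)$, by \eqref{whitney} and the uniform continuity of $v$ on $I$. Hence $m_i\to0$. Fix a continuous $\beta:\R\to\R$ with support in $(0,1)$ and integral $1$, and define
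$$
w(t)=v(t)+\sum_i m_i\,\beta\Big(\frac{t-a_i}{b_i-a_i}\Big),
\qquad
G(t)=F(t_0)+\int_{t_0}^t w.
$$
The terms of the series have disjoint supports, so it converges uniformly. Thus $G$ is $C^1$, $G'=F'$ on $K$, and $G(b_i)-G(a_i)=F(b_i)-F(a_i)$ for every $i$.

It remains to show that $E=F-G$ vanishes on $K$. Since $E(a_i)=E(b_i)$, we may extend $E$ to $I$ by making it constant on each $[a_i,b_i]$. Fix $t\in K$. By \eqref{whitney} and $G'(t)=F'(t)$, we have $E(s)-E(t)=o(|s-t|)$ as $s\to t$ in $K$. The same holds as $s\to t$ in $I$: if $s$ lies in a gap, then replacing $s$ by the endpoint of that gap nearest to $t$ preserves $E(s)$ and decreases $|s-t|$. So $E$ has derivative zero at every point of $K$, and clearly also in every gap. Hence $E$ is constant on $I$, and $E(t_0)=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DIZ}
M.~Drake, A.~Israel, and S.~Zimmerman, \emph{The Whitney extension problem in Carnot groups}, preprint (2026), arXiv:2611.10216.

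\bibitem{JS}
N.~Juillet and M.~Sigalotti, \emph{Pliability, or the Whitney extension theorem for curves in Carnot groups}, Anal. PDE \textbf{10} (2017), 1637--1661.

\bibitem{PSZ}
A.~Pinamonti, G.~Speight, and S.~Zimmerman, \emph{A $C^m$ Whitney extension theorem for horizontal curves in the Heisenberg group}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1807.07936.

\bibitem{SS}
L.~Sacchelli and M.~Sigalotti, \emph{On the Whitney extension property for continuously differentiable horizontal curves in sub-Riemannian manifolds}, Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1708.02795.

\bibitem{Spe}
G.~Speight, \emph{Lusin approximation and horizontal curves in Carnot groups}, Rev. Mat. Iberoam. \textbf{32} (2016); arXiv:1412.2531.

\bibitem{SZ}
G.~Speight and S.~Zimmerman, \emph{A $C^{m,\omega}$ Whitney extension theorem for horizontal curves in the Heisenberg group}, arXiv:2204.03544.

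\bibitem{Whi}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{Zim}
S.~Zimmerman, \emph{The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group}, J. Geom. Anal. \textbf{28} (2018), 61--83; arXiv:1507.02240.

\bibitem{Zim2}
S.~Zimmerman, \emph{Whitney's extension theorem and the finiteness principle for curves in the Heisenberg group}, Rev. Mat. Iberoam. \textbf{39} (2023), 539--562.

\end{thebibliography}

\end{document}
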